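\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title{\bf Path Dependent Forward Backward SDEs in Weak Formulation: Wellposedness and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

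\begin{abstract}
We study forward backward SDEs in weak formulation with Lipschitz coefficients and a uniformly nondegenerate diffusion coefficient $\si$ that may depend on $Z$. In the Markovian case we prove existence and uniqueness in every dimension, without the comparison principle and the structure condition assumed by Wang and Zhang. For path dependent coefficients, Lipschitz in the supremum norm, we prove existence and uniqueness in law on any time horizon if $\si$ does not depend on $Y$, or depends on it weakly enough. No smallness is needed in $Z$. Some restriction in $Y$ is necessary: for the scalar system $dX=\si(Y)dB$, $Y_t=\E[g(X_\cdot)|\cF_t]$, both uniqueness and existence can fail with $g$ bounded and Lipschitz.
\end{abstract}

\noindent{\bf Keywords.} Forward backward SDEs, weak formulation, weak solution, path dependent PDEs, decoupling field, generalized coupling, relative entropy.

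\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 60H30, 35K59, 60G44.

\section{Introduction}

A forward backward SDE in weak formulation, as introduced by Wang \& Zhang \cite{WZ}, is a system of the form
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
X_t&=x+\int_0^t\si(s,X_\cdot,Y_s,Z_s)\,dB_s,\\
Y_t&=g(X_\cdot)+\int_t^Tf(s,X_\cdot,Y_s,Z_s)\,ds-\int_t^TZ_s\,dX_s+N_T-N_t .
\end{aligned}\right.
\end{equation}
Here $X$ takes values in $\R^d$, $Y$ is scalar, and $N$ is a martingale orthogonal to $X$. We have omitted a bounded drift, which a change of measure removes. The associated path dependent PDE is
\begin{equation}\label{PPDE}
\pa_tu+\tfrac12\si\si^\top(t,\om,u,\pa_\om u):\pa^2_{\om\om}u+f(t,\om,u,\pa_\om u)=0,\qquad u(T,\cdot)=g .
\end{equation}

For Markovian coefficients and a nondegenerate $\si$ independent of $z$, global solvability is well understood. See Ma, Protter \& Yong \cite{MPY} and Delarue \cite{Del} for strong solutions, and Delarue \& Guatteri \cite{DG}, Ma, Zhang \& Zheng \cite{MZZ} and Ma \& Zhang \cite{MZ} for weak solutions. The main result of \cite{WZ} allows $\si$ to depend on $z$. Besides boundedness, Lipschitz continuity and nondegeneracy, it has three restrictions. The coefficients are Markovian. Either $d=1$ or
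\begin{equation}\label{structure}
|\si(t,x,y,z_1)-\si(t,x,y,z_2)|\le \frac{C}{1+|z_1|}|z_1-z_2| .
\end{equation}
Finally, uniqueness is conditional on the comparison principle for viscosity solutions of \eqref{PPDE}. See \cite[Theorems 4.3 and 4.9]{WZ}. The path dependent case is treated there only when \eqref{PPDE} is assumed to have a classical solution, and is otherwise left open for lack of estimates. Later, Hu, Ren \& Touzi \cite{HRT} extended the decoupling field method of Ma, Wu, Zhang \& Zhang \cite{MWZZ} to path dependent FBSDEs in strong formulation. They use an $L^2$-type norm on paths, and even for local solvability they need the product of the Lipschitz constants of $g$ and of $\si$ in $z$ to be less than one.

In this paper we determine which of the three restrictions are needed.

Firstly, in the Markovian case neither \eqref{structure} nor the comparison principle is needed. The weak solution exists, is unique, and is in fact strong.

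Secondly, the coefficients may be path dependent and merely Lipschitz in the supremum norm. If $\si$ does not depend on $y$, then \eqref{FBSDE} has a unique weak solution for every $T$, however large the Lipschitz constants are. This remains true if the Lipschitz constant of $\si$ in $y$ is small, or if $T$ is small.

Thirdly, the unrestricted path dependent statement is false. With $d=1$, $f=0$ and a smooth uniformly positive $\si=\si(y)$, we construct a bounded Lipschitz $g$ with two weak solutions, and another one with no weak solution. In particular, the Markovian a priori estimates have no general analogue for \eqref{PPDE}.

The main difficulty is uniqueness in the path dependent case, where $Z$ need not be a continuous functional of $X$. We approximate the problem by piecewise Markovian ones, a device used for path dependent PDEs in, e.g., Bouchard, Loeper \& Tan \cite{BLT}, and show that the approximate $Z$ are uniformly bounded as semimartingales. We then add a control drift which forces an approximate solution to follow a given weak solution. This is a generalized coupling in the sense of Kulik \& Scheutzow \cite{KS}, who used it to prove weak uniqueness for delay SDEs with H\"older coefficients. In \cite{KS} the energy of the control tends to zero, whereas we only obtain a bound on it. The bound is the same for all weak solutions, and we show that this is enough. The counterexamples rest on the fact that a Lipschitz functional can estimate the realized variance. This creates shocks of Burgers type, a mechanism related to the one in Carmona \& Delarue \cite{CD} for degenerate FBSDEs.

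Section 2 states the results. Section 3 contains the estimates for the approximating problems, and Section 4 proves existence and uniqueness. The counterexamples are in Section 5. The arguments that concern finite dimensional PDEs are collected in the Appendix.

\section{Weak solutions and main results}

Let $\Omega:=C([0,T];\R^d)$ and $\|\om\|_t:=\sup_{s\le t}|\om_s|$. The variable $z$ is a row vector. For matrices, $A:A'=\mathrm{tr}(A^\top A')$ and $|A|^2=A:A$.

\begin{assum}\label{A}
(i) The maps $\si,f$ on $[0,T]\times\Omega\times\R\times\R^d$ and $g$ on $\Omega$ are Borel measurable, and $|f(t,\om,0,0)|,|g|\le C_0$.

(ii) $\si$ is a symmetric $d\times d$ matrix with $c_0I_d\le\si\le C_0I_d$, where $c_0>0$.

(iii) There is $L\ge1$ such that $|g(\om)-g(\om')|\le L\|\om-\om'\|_T$ and, for $\varphi=\si,f$,
\[
|\varphi(t,\om,y,z)-\varphi(t,\om',y',z')|\le L\big(\|\om-\om'\|_t+|y-y'|+|z-z'|\big).
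\]
\end{assum}

We denote by $\ell\in[0,L]$ a Lipschitz constant of $\si$ in $y$. The data $(\si,f,g)$ are \emph{Markovian} if $\si,f$ depend on $\om$ only through $\om_t$, and $g$ only through $\om_T$. Our notion of solution is that of \cite[Definition 3.3]{WZ}. Without loss of generality, filtrations satisfy the usual conditions.

\begin{defn}\label{def}
A weak solution of \eqref{FBSDE} consists of a filtered probability space and progressively measurable processes $(B,X,Y,Z,N)$ satisfying \eqref{FBSDE}, such that $B$ is a Brownian motion, $X,Y,N$ are continuous with square integrable suprema, $\E\int_0^T|Z_t|^2dt<\infty$, and $N$ is a martingale with $N_0=0$ and $\la N,X\ra=0$. It is strong if $N=0$ and $(X,Y,Z)$ is adapted to the filtration of $B$.
\end{defn}

\begin{thm}\label{main}
Let Assumption \ref{A} hold, and let $C_1=C_1(d,L,C_0)$ be the constant of Lemma \ref{comp}. Assume that either

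(a) the data are Markovian, or

(b) $\ell^2L^2(e^{2C_1T}-1)<1$.

\noindent Then \eqref{FBSDE} has a weak solution, and the law of $(B,X,Y,Z,N)$ is unique. Moreover $N=0$, $Z$ is bounded, and $Y_t=u(t,X_\cdot)$ for a bounded continuous functional $u$ which is uniformly Lipschitz in $\om$. In case (a) the solution is strong and pathwise unique.
\end{thm}

Condition (b) holds for every $T$ when $\si$ does not depend on $y$, and for every $\si$ when $T$ is small. The next result shows that it cannot be deleted.

\begin{thm}\label{counter}
Let $d=1$, $f=0$, $T>0$, and let $\si=\si(y)\in C_b^\infty(\R)$ satisfy $1\le\si\le3$ and $\si^2(y)=3+y$ for $|y|\le1$.

(i) There is a bounded Lipschitz $g$ for which \eqref{FBSDE} has a weak solution with $Y_0=\frac12$ and a weak solution with $Y_0=-\frac12$.

(ii) There is a bounded Lipschitz $g$ for which \eqref{FBSDE} has no weak solution.
\end{thm}

\begin{rem}\label{rem}
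(i) One may add a bounded progressively measurable drift $b(t,X_\cdot,Y_t,Z_t)$ to the forward equation. The Girsanov transformation in \cite[Proposition 3.8]{WZ} is a bijection between solutions with and without drift, and its density is a functional of the solution. So existence and uniqueness in law carry over.

(ii) In every weak solution $|Y|\le C_0(1+T)e^{LT}$. Indeed, $N$ is orthogonal to $B$ because $\si$ is invertible, so the usual linearization of $f$ and change of measure apply.
\end{rem}

In Sections 3, 4 and 6 the hypotheses of Theorem \ref{main} are in force, and $C$ denotes a constant depending only on $d,T,c_0,C_0,L,\ell$.

\section{Decoupling fields and a priori estimates}

\subsection{Smooth cylindrical data}

We call data satisfying Assumption \ref{A} \emph{smooth cylindrical} if there is a partition $0=t_0<\dots<t_m=T$ with the following properties. The functional $g$ is a $C_b^\infty$ function of $(\om_{t_0},\dots,\om_{t_m})$. For $t\in[t_{i-1},t_i)$, $\si$ and $f$ are $C_b^\infty$ functions of $(t,\om_{t_0},\dots,\om_{t_{i-1}},\om_t,y,z)$. Finally, $\pa_z\si=0$ for large $|z|$.

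For such data \eqref{PPDE} is a finite sequence of PDEs for functions $u^i(t,x_0,\dots,x_i)$, $t\in[t_{i-1},t_i]$, in which $x_0,\dots,x_{i-1}$ are parameters:
\begin{equation}\label{chain}
\begin{gathered}
\pa_tu^i+\tfrac12\si^2(t,x_0,\dots,x_i,u^i,\pa_{x_i}u^i):\pa^2_{x_ix_i}u^i+f(t,x_0,\dots,x_i,u^i,\pa_{x_i}u^i)=0,\\
u^m(T,\cdot)=g,\qquad u^i(t_i,x_0,\dots,x_i)=u^{i+1}(t_i,x_0,\dots,x_i,x_i).
\end{gathered}
\end{equation}
The following is a consequence of classical theory; see the Appendix.

\begin{lem}\label{classical}
For smooth cylindrical data, \eqref{chain} has a solution with each $u^i$ of class $C_b^\infty$ in all its variables.
\end{lem}

For $t\in[t_{i-1},t_i)$ we write $u(t,\om)$, $\pa u(t,\om)$, $\pa^2u(t,\om)$ for the values of $u^i$, $\pa_{x_i}u^i$, $\pa^2_{x_ix_i}u^i$ at $(t,\om_{t_0},\dots,\om_{t_{i-1}},\om_t)$, and we set $u(T,\cdot):=g$. We call $u$ the \emph{decoupling field}. The SDE
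\begin{equation}\label{SDE}
dX_t=\si\big(t,X,u(t,X),\pa u(t,X)\big)\,dB_t
\end{equation}
has a Lipschitz coefficient, so it has a unique strong solution from any initial time and initial path. By It\^o's formula, $Y=u(\cdot,X)$, $Z=\pa u(\cdot,X)$, $N=0$ solve the backward equation. We call this the solution \emph{generated by} $u$.

Given general data, we choose smooth cylindrical data $(\si_n,f_n,g_n)$ such that, for all compact sets $\mathcal K\subset\Omega\times\R\times\R^d$,
\begin{equation}\label{approx}
\sup_{\mathcal K}|g_n-g|+\int_0^T\sup_{\mathcal K}\big(|\si_n-\si|+|f_n-f|\big)^2(t,\cdot)\,dt\longrightarrow0 .
\end{equation}
To do so, take the uniform partition with $n$ steps, and replace $\om$ by its piecewise linear interpolation, stopped at the last partition point not exceeding $t$. Replace $y$ and $z$ by their images under compactly supported $1$-Lipschitz maps which are the identity on the ball of radius $n$. Then mollify on each time interval, in all variables, at a sufficiently fine scale. These operations preserve $c_0,C_0,L,\ell$, except that we only retain $|f_n(t,\om,0,0)|\le C_0+1$. In the Markovian case we omit the interpolation, so that the approximations are Markovian.

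Let $u_n$ be the decoupling field of $(\si_n,f_n,g_n)$. By Remark \ref{rem} (ii), $|u_n|\le C$.

\subsection{A comparison estimate}

We compare two solutions driven by slightly decorrelated Brownian motions. The decorrelation produces enough quadratic variation to absorb the dependence of $\si$ on $z$. The ODE below plays the role of the dominating ODE in \cite{MWZZ,HRT}.

Let $B',B''$ be independent Brownian motions in a common filtration, $0<\e<1$, and $B^\e:=\sqrt{1-\e^2}B'+\e B''$. Let $(\si,f)$ and $(\bar\si,\bar f)$ satisfy Assumption \ref{A} (ii), (iii). Suppose that $X,X'$ are continuous and adapted, that $Y,Y'$ are bounded, and that on $[s,s']$
\begin{align*}
dX'&=\si(t,X',Y',Z')dB', & dY'&=-f(t,X',Y',Z')dt+Z'dX'-dN',\\
dX&=\bar\si(t,X,Y,Z)dB^\e, & dY&=-\bar f(t,X,Y,Z)dt+ZdX,
\end{align*}
where $N'$ is a continuous martingale orthogonal to $B',B''$. Denote
\[
m_t:=\e\vee\|X'-X\|_t,\qquad e_t:=\big(|\si-\bar\si|+|f-\bar f|\big)(t,X,Y_t,Z_t).
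\]

\begin{lem}\label{comp}
There is $C_1=C_1(d,L,C_0)$ such that, if $k:[s,s']\to[1,\infty)$ solves $-\dot k=C_1(k+\ell^2k^3)$, then
\[
\E\big(|Y'_s-Y_s|-2k_sm_s\big)^+\le C_\e\,\E\Big[\big(|Y'_{s'}-Y_{s'}|-k_{s'}m_{s'}\big)^++\int_s^{s'}e_t^2\,dt\Big].
\]
Here $C_\e$ depends only on $\e$, $k_s$, the bound on $Y,Y'$, and $d,T,c_0,C_0,L$.
\end{lem}

\begin{proof}
Write $\hat X:=X'-X$, and similarly $\hat Y,\hat Z$. Let $\si'_t,\bar\si_t$ be the two volatilities and $f'_t,\bar f_t$ the two generators. We use the following functional of Az\'ema--Yor type \cite{AY}:
\[
\Psi:=m+|\hat X|^2/m,\qquad m\le\Psi\le2m .
\]
Since $dm$ is carried by $\{|\hat X|=m\}$, we have $d\Psi=m^{-1}(2\hat X^\top d\hat X+v\,dt)$, where
\[
v=|\si'-\sqrt{1-\e^2}\,\bar\si|^2+\e^2|\bar\si|^2\le C(d,L,C_0)\big(m^2+\ell^2|\hat Y|^2+|\hat Z|^2+e^2\big).
\]
Also $|f'-\bar f|\le L(3m+|\hat Y|+(|\hat Z|^2+e^2)/m)$.

Fix a sign and let $W:=\pm\hat Y-k\Psi$. On $\{W>0\}$ we have $|\hat Y|\le W+2km$, and $W$ is bounded there. Hence, for a suitable $C_1$, the drift of $W$ on this set satisfies
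\[
\mp(f'-\bar f)-\dot k\Psi-\frac{kv}{m}\ \ge\ \big[-\dot k-C_1(k+\ell^2k^3)\big]m-C_\e\big(W+|\hat Z|^2+e^2\big),
\]
and the term in square brackets vanishes. With $p:=2k\hat X^\top/m$, the martingale part of $W$ is $(\pm Z'-p)\si'dB'-(\pm Z-p)\bar\si dB^\e\mp dN'$. Therefore
\[
d\la W\ra\ge\big(1-\sqrt{1-\e^2}\big)c_0^2\big(|{\pm Z'}-p|^2+|{\pm Z}-p|^2\big)dt\ge\tfrac14\e^2c_0^2|\hat Z|^2dt .
\]
Apply the It\^o--Tanaka formula to the convex function $\phi(w):=(e^{\lambda w}-1)^+$, with $\lambda$ so large that the second order term absorbs $C_\e|\hat Z|^2$. Since $\phi(W)$ is bounded, localization gives
\[
\E\phi(W_t)\le\E\phi(W_{s'})+C_\e\int_t^{s'}\E\big[\phi(W_r)+e_r^2\big]dr .
\]
The result follows from Gronwall's inequality, because $\phi(W)$ is comparable to $W^+$.
\end{proof}

\begin{prop}\label{lip}
There is $K\ge1$, independent of $n$, such that $|u_n(t,\om)-u_n(t,\om')|\le K\|\om-\om'\|_t$ for all $t,\om,\om'$.
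\end{prop}

\begin{proof}
The solution of the ODE with $k_T=L$ is given by
\[
k_t^{-2}=(L^{-2}+\ell^2)e^{-2C_1(T-t)}-\ell^2 .
\]
It exists on $[0,T]$ in case (b), and always on some interval $[T-\delta_0,T]$. For $s$ in such an interval, apply Lemma \ref{comp} on $[s,T]$ to the solutions generated by $u_n$ from $(s,\om)$ and $(s,\om')$. The right side vanishes. Letting $\e\to0$ gives the claim at time $s$ with constant $2k_s$. This settles case (b). In case (a), Lemma \ref{IL} extends the estimate from $[T-\delta_0,T]$ to $[0,T]$.
\end{proof}

In particular $|\pa u_n|\le K$. Taking expectations in the backward equation started from $(t,\om)$, we get for $t<t'$
\[
|u_n(t,\om)-u_n(t',\om)|\le C\sqrt{t'-t}+K\sup_{t\le r\le t'}|\om_r-\om_t| .
\]
So the $u_n$ are equicontinuous on $[0,T]\times\Omega$. Let $P_n$ be the law of the process $X$ generated by $u_n$ from $X_0=x$. These laws are tight. We fix a subsequence, once and for all, such that
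\begin{equation}\label{limit}
u_n\to u\ \text{ uniformly on compact sets},\qquad P_n\to P\ \text{ weakly}.
\end{equation}
Then $u$ is bounded, continuous, $K$-Lipschitz in $\om$, and $u(T,\cdot)=g$. Put
\[
e_n(t,\om):=\big(|\si_n-\si|+|f_n-f|\big)\big(t,\om,u_n(t,\om),\pa u_n(t,\om)\big).
\]
These functions are uniformly bounded. By \eqref{approx}, every tight sequence of processes $X^n$ satisfies
\begin{equation}\label{error}
\E\Big[\int_0^Te_n^2(t,X^n)\,dt+\sup_{t\le T}|u_n-u|(t,X^n)\Big]\longrightarrow0 .
\end{equation}

\subsection{Semimartingale estimates for $Z$}

Let $(X,Y,Z)$ be generated by $u_n$ from $X_0=x$, under a probability $\PP$. The process $Z$ may jump at the partition points. Denote its jumps by $\Delta Z$, and define the following functionals of $X$:
\[
\Gamma_t:=\pa^2u_n(t,X),\qquad J_t:=\sum_{0<t_i\le t,\ t_i<T}|\Delta Z_{t_i}|,\qquad V_t:=\int_0^t(1+|\Gamma_r|^2)\,dr+J_t .
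\]
The next estimate is our substitute for the H\"older continuity of the gradient.

\begin{prop}\label{semi}
We have $dZ^\top=\Gamma\,dX+dA$, where $A$ has finite variation and $|dA|\le C\,dV$. Moreover $\E V_T\le C$. The constants do not depend on $n$.
\end{prop}

\begin{proof}
For $t\in[t_{i-1},t_i)$ and $j\le i$, let $p^j_t$ be the gradient of $u_n^i$ in $x_j$, evaluated along $X$ and written as a column. Thus $p^i=Z^\top$ on this interval. Perturbing $\om$ by piecewise linear paths in Proposition \ref{lip}, we see that
\[
\textstyle\sum_{j\le i}|p^j_t|\le K .
\]
Let $\kappa^j,\alpha,\beta$ be the derivatives of $\frac12\si_n^2:\Gamma+f_n$ in $x_j,y,z$, with $\Gamma$ held fixed. In the same way, Assumption \ref{A} gives
\[
\textstyle|\alpha|+|\beta|+\sum_{j\le i}|\kappa^j|\le C(1+|\Gamma|).
\]
Differentiating \eqref{chain} and applying It\^o's formula, we obtain on $(t_{i-1},t_i)$
\begin{equation}\label{dp}
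dp^j=-(\alpha p^j+\kappa^j)\,dt+\pa_{x_i}p^j\,(dX-\beta\,dt).
\end{equation}
The case $j=i$ proves the first assertion.

For fixed $n$ the process $\beta$ is bounded. Let $\Q$ be the Girsanov transform of $\PP$ under which $B^\Q:=B-\int\si_n^{-1}\beta\,dt$ is a Brownian motion. Then $X-\int\beta\,dt$ is a $\Q$-martingale.

Put $S_t:=\sum_{j<i}|p^j_t|$ for $t\in[t_{i-1},t_i)$, so that $0\le S\le K$. By the matching condition in \eqref{chain}, the $p^j$ with $j<i$ are continuous at $t_i$, and $Z^\top_{t_i-}=p^i_{t_i}+Z^\top_{t_i}$. Hence $\Delta S_{t_i}=|\Delta Z_{t_i}|$. By \eqref{dp} and Jensen's inequality, $S-J+C\int(1+|\Gamma|)dt$ is a $\Q$-submartingale. So for every stopping time $\tau$, with $\E^\Q_\tau:=\E^\Q[\,\cdot\,|\cF_\tau]$,
\[
\E^\Q_\tau[J_T-J_\tau]\le K+C\,\E^\Q_\tau\int_\tau^T(1+|\Gamma|)\,dt .
\]
On the other hand, It\^o's formula for $|Z|^2$ gives
\[
c_0^2\,\E^\Q_\tau\int_\tau^T|\Gamma|^2dt\le K^2+C\,\E^\Q_\tau\int_\tau^T(1+|\Gamma|)\,dt+2K\,\E^\Q_\tau[J_T-J_\tau].
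\]
By Young's inequality, these two estimates yield $\E^\Q_\tau[V_T-V_\tau]\le C$.

The jumps of $V$ are at most $K$, so the energy inequality for increasing processes gives $\E^\Q V_T^j\le j!\,C^j$ for all $j\ge1$. Moreover, $d\PP/d\Q$ is the stochastic exponential of $-\int\si_n^{-1}\beta\cdot dB^\Q$, whose $\mathrm{BMO}(\Q)$ norm is at most $C$. By the reverse H\"older inequality \cite[Theorem 3.1]{Kaz}, this density is bounded in $L^r(\Q)$ for some $r>1$, where $r$ and the bound depend only on the BMO bound. H\"older's inequality now gives $\E V_T\le C$.
\end{proof}

\section{Wellposedness}

\subsection{Existence}

\begin{prop}\label{exist}
There is a weak solution of \eqref{FBSDE} such that $X$ has law $P$, $Y=u(\cdot,X)$, $|Z|\le K$ and $N=0$.
\end{prop}

\begin{proof}
We use a compactness argument in the spirit of Meyer \& Zheng \cite{MeZ}. Let $(X^n,Y^n,Z^n)$ be generated by $u_n$. Proposition \ref{semi} gives
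\[
\E\int_0^{T-h}|Z^n_{t+h}-Z^n_t|\,dt\le C\sqrt h .
\]
So the norm of $Z^n$ in the Sobolev space $W^{1/4,1}(0,T)$ has bounded expectation. This space embeds compactly in $L^1$, and $|Z^n|\le K$. Hence $(X^n,Z^n)$ is tight in $\Omega\times L^2(0,T;\R^d)$.

By Skorokhod's representation, along a further subsequence $(X^n,Z^n)\to(X,Z)$ almost surely. Then $Y^n\to Y:=u(\cdot,X)$ uniformly. By \eqref{approx}, for $\varphi=\si,f$, we have $\varphi_n(t,X^n,Y^n,Z^n)\to\varphi_t:=\varphi(t,X,Y,Z)$ boundedly and in $L^2(dt)$.

Let $M:=Y+\int f_t\,dt$. Passing to the limit in the martingale identities, we find that $X$ and $M$ are martingales in the filtration generated by $(X,\int Z\,dt)$, with
\[
d\la X\ra=\si_t^2dt,\qquad d\la M,X\ra=Z\si_t^2dt,\qquad d\la M\ra=Z\si_t^2Z^\top dt .
\]
Thus $M-\int ZdX$ is constant, and $B:=\int\si_t^{-1}dX$ is a Brownian motion.
\end{proof}

\subsection{Uniqueness}

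We first identify $Y$ as a functional of $X$.

\begin{lem}\label{decouple}
Every weak solution $(B',X',Y',Z',N')$ satisfies $Y'=u(\cdot,X')$.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that the ODE of Lemma \ref{comp} with terminal value $K$ has a solution on an interval of length $\delta$. Suppose that $Y'_{s'}=u(s',X')$, which is true for $s'=T$, and let $0\le s'-s\le\delta$. Enlarge the space by an independent Brownian motion $B''$. Let $X^n$ coincide with $X'$ on $[0,s]$, and be generated by $u_n$ and $B^\e$ afterwards. Since $u$ is $K$-Lipschitz, Lemma \ref{comp} with $k_{s'}=K$ gives
\[
\E\big(|Y'_s-u_n(s,X')|-2k_s\e\big)^+\le C_\e\,\E\Big[|u_n-u|(s',X^n)+\int_s^{s'}e_n^2(t,X^n)\,dt\Big].
\]
Let $n\to\infty$, using \eqref{error}, and then $\e\to0$. We get $Y'_s=u(s,X')$. Finitely many such steps cover $[0,T]$.
\end{proof}

Let $\cS$ be the set of laws of the forward components of weak solutions. Denote by $H(P|Q):=\E^P\log(dP/dQ)$ the relative entropy, which is $+\infty$ unless $P\ll Q$.

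\begin{prop}\label{entropy}
The law $P$ in \eqref{limit} satisfies $H(P|Q)\le C$ for all $Q\in\cS$.
\end{prop}

\begin{proof}
Let $(B',X',Y',Z',N')$ be a weak solution under $\PP'$ such that $X'$ has law $Q$. Write $\si'_t,f'_t$ for the coefficients evaluated along it. Fix $\rho\in(0,\frac12)$. By \eqref{error} we can choose $n\ge1/\rho$ such that $|u_n-u|(0,x)<\rho$ and
\begin{equation}\label{choice}
\E^{P_n}\int_0^Te_n^2\,dt\le\rho^2,\qquad P_n\Big(\sup_{t\le T}|u_n-u|\ge\rho\Big)\le\rho .
\end{equation}
The constants below do not depend on $\rho$, on $n$, or on the weak solution.

\smallskip
{\it Step 1. The coupling.} For a process $X$, put $Y:=u_n(\cdot,X)$ and $Z:=\pa u_n(\cdot,X)$, and let $\si^n_t,f^n_t$ be the values of $\si_n,f_n$ along $(X,Y,Z)$. Denote
\begin{gather*}
\xi:=\frac{X'-X}{\rho},\qquad w:=1-|\xi|^2,\qquad q:=\frac{|\si'-\si^n|}{\rho},\qquad \zeta:=\frac{|Z'-Z|}{\rho},\\
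\tau:=T\wedge\inf\big\{t:\ w_t\le\rho\ \text{ or }\ |u_n-u|(t,X)\ge\rho\big\}.
\end{gather*}
We define $X$ by $X_0=x$ and
\[
dX=\si^n(dB'-\theta\,dt),\qquad \theta:=-\frac{4\rho q^2}{c_0w}\,\xi\,\one_{[0,\tau)} .
\]
As long as $w\ge\rho$, this SDE has bounded random coefficients which are Lipschitz in the path of $X$. So we can solve it up to $\tau$ and continue with $\theta=0$. The process $\theta$ is bounded, and $|\theta|\le Cq/w$ because $\rho q\le C$.

Let $\tilde\PP$ be the Girsanov transform of $\PP'$ under which $B:=B'-\int\theta\,dt$ is a Brownian motion. Under $\tilde\PP$ the process $X$ has law $P_n$, and $N'$ is still a local martingale. With $\Gamma,A,V$ as in Proposition \ref{semi}, we get from \eqref{choice}
\begin{equation}\label{Vbar}
\tilde\E\bar V_T\le C,\qquad\text{where }\ \bar V_t:=V_t+\rho^{-2}\int_0^te_n^2(s,X)\,ds .
\end{equation}
From now on we work on $[0,\tau]$. There $\|X'-X\|_t\le\rho$, so $|Y'-Y|\le(K+1)\rho$ by Lemma \ref{decouple}. Consequently
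\begin{equation}\label{q}
q+\rho^{-1}|f'-f^n|\le C(1+\zeta+\rho^{-1}e_n).
\end{equation}

\smallskip
{\it Step 2. The control is confining under both measures.} We have
\[
\rho\,d\xi=(\si'-\si^n)dB'+\si^n\theta\,dt=(\si'-\si^n)dB+\si'\theta\,dt ,
\]
and $\si^n,\si'\ge c_0I_d$. So under either of $\PP'$ and $\tilde\PP$, the drift of $w$ is at least $8q^2|\xi|^2/w-q^2$, and $d\la w\ra\le4q^2dt$. Therefore, under either measure,
\begin{equation}\label{logw}
\text{drift of }\log w\ \ge\ (8|\xi|^2-3)\frac{q^2}{w^2}\ \ge\ \frac{q^2}{w^2}-16q^2\one_{\{w>1/2\}} .
\end{equation}

\smallskip
{\it Step 3. A Lyapunov function under $\PP'$.} The first order remainder $r:=\rho^{-1}(Y'-Y)-Z\xi$ satisfies $|r|\le2K+1$. By Proposition \ref{semi} and the product rule,
\begin{align*}
dr={}&\big[\rho^{-1}(Z'-Z)\si'-\xi^\top\Gamma\si^n\big]dB'-\rho^{-1}dN'-\xi^\top dA\\
&+\big[\xi^\top\Gamma\si^n\theta-\rho^{-1}(f'-f^n)-\rho^{-1}(\Gamma\si^n):(\si'-\si^n)\big]dt .
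\end{align*}
In particular $d[r]\ge(\frac12c_0^2\zeta^2-C|\Gamma|^2)dt$. By \eqref{q}, the finite variation part of $d(r^2)=2r_-dr+d[r]$ under $\PP'$ is at least
\[
\Big(\frac{c_0^2}{4}\zeta^2-C|\Gamma|\frac qw\Big)dt-C\,d\bar V .
\]
By \eqref{q} again, we can fix a constant $\eta>0$ such that $16\eta q^2dt\le\frac14c_0^2\zeta^2dt+C\,d\bar V$. Let $R:=r^2+\eta\log w$. Using \eqref{logw} and Young's inequality, we obtain
\begin{equation}\label{R}
dR=\gamma\,dB'-2\rho^{-1}r_-\,dN'+dF,\qquad dF\ge\frac\eta2\frac{q^2}{w^2}\,dt-C\,d\bar V,
\end{equation}
for some process $\gamma$ and some process $F$ of finite variation.

\smallskip
{\it Step 4. Passage to $\tilde\PP$.} For $\lambda>0$ we have $\gamma\theta+\frac\lambda2|\gamma|^2\ge-|\theta|^2/(2\lambda)$. Since $|\theta|\le Cq/w$, we can fix a constant $\lambda$ such that $|\theta|^2/(2\lambda)\le\eta q^2/(4w^2)$. Substitute $dB'=dB+\theta\,dt$ in \eqref{R} and apply It\^o's formula, using convexity for the jumps. Up to a $\tilde\PP$-local martingale,
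\[
de^{\lambda R}\ \ge\ \lambda e^{\lambda R_-}\Big(\frac\eta4\frac{q^2}{w^2}\,dt-C\,d\bar V\Big).
\]
Now $e^{\lambda R}\le C$ everywhere, and $e^{\lambda R}\ge2^{-\lambda\eta}$ on $\{w>\frac12\}$. Localization and \eqref{Vbar} give
\[
\tilde\E\int_0^\tau q^2\one_{\{w>1/2\}}\,dt\le C .
\]
Applying \eqref{logw} under $\tilde\PP$, with $w_0=1$, we conclude that
\begin{equation}\label{energy}
\tilde\E\Big[\int_0^\tau\frac{q^2}{w^2}\,dt+\log\frac1{w_\tau}\Big]\le C .
\end{equation}

\smallskip
{\it Step 5. Conclusion.} Let $P^\rho$ be the law of $X'$ under $\tilde\PP$. By \eqref{energy},
\[
H(P^\rho|Q)\le H(\tilde\PP|\PP')=\tfrac12\tilde\E\int_0^\tau|\theta|^2dt\le C .
\]
By \eqref{choice} and \eqref{energy}, $\tilde\PP(\tau<T)\le\rho+C/|\log\rho|$. On $\{\tau=T\}$ we have $\|X'-X\|_T\le\rho$. Since $X$ has law $P_n$ under $\tilde\PP$, it follows that $P^\rho\to P$ weakly as $\rho\to0$. The lower semicontinuity of relative entropy completes the proof.
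\end{proof}

It remains to turn the entropy bound into uniqueness. We use the correspondence between martingale measures and orthogonal martingales, as in Jacod \& Yor \cite{JY}: a second solution could be tilted into solutions arbitrarily far from $P$.

\begin{proof}[Proof of Theorem \ref{main}]
In any weak solution $Y=u(\cdot,X)$. Then $Z$ is determined $dt\times d\PP$-a.e.\ by $d\la Y,X\ra=Z\,d\la X\ra$, and $B,N$ are determined by \eqref{FBSDE}. So the whole solution is adapted to the augmented filtration of $X$, and its law is determined by the law $Q$ of $X$. We may therefore realize it on the canonical space $\Omega$ under $Q$. In view of Proposition \ref{exist}, we must show that $\cS=\{P\}$.

Let $P'\in\cS$. Choosing between two solutions by a coin toss at time $0$ shows that $Q:=\frac12(P+P')\in\cS$. Construct $(Y,Z,B,N)$ under $Q$. Brackets and stochastic integrals are preserved by absolutely continuous changes of measure, so the same processes form the solution under $P$. Let $D$ be the density process of $P$ with respect to $Q$, so $0\le D\le2$. Since $X$ and $N$ are continuous martingales under both measures, $[D,X]=[D,N]=0$.

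For $\lambda>0$, the process $G:=e^{\lambda(1-D)}$ is a $Q$-submartingale, bounded and bounded away from zero. By the multiplicative Doob--Meyer decomposition \cite[Theorem II.8.21]{JS}, there is a predictable nondecreasing process $U$ with $U_0=1$ such that $G/U$ is a local martingale. By Jensen's inequality $\E^QG_0\ge1$. Hence
\[
\Lambda:=\frac{G}{U\,\E^QG_0}
\]
is a bounded martingale with mean one and $0<\Lambda\le G$. As $U$ has finite variation and $X,N$ are continuous, $[\Lambda,X]=[\Lambda,N]=0$. Thus $(B,X,Y,Z,N)$ is also a weak solution under $Q_\lambda:=\Lambda_T\cdot Q$. By Proposition \ref{entropy},
\[
C\ge H(P|Q_\lambda)=H(P|Q)-\E^P\log\Lambda_T\ge\lambda\,\E^P[D_T-1]=\lambda\,\E^Q\big[(D_T-1)^2\big].
\]
Letting $\lambda\to\infty$ gives $D_T=1$, that is, $P'=P$.

In case (a), Lemma \ref{IL} shows that $\pa_xu_n(t,\cdot)\to\pa_xu(t,\cdot)$ locally uniformly for $t<T$, and that $\pa_xu$ is Lipschitz in $x$, uniformly on each $[0,T-\delta]$. So $Z_t=\pa_xu(t,X_t)$ in Proposition \ref{exist}, and hence in every weak solution. Then $X$ solves \eqref{SDE}, which has a Lipschitz coefficient on each $[0,T-\delta]$. The solution is therefore strong and pathwise unique.
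\end{proof}

\section{Counterexamples}

In this section we prove Theorem \ref{counter}. The coefficients $\si,f$ are as stated there, and $C$ denotes an absolute constant.

Call a pair $(X,Y)$ of continuous martingales \emph{admissible} if $|Y|\le1$ and $d\la X\ra=(3+Y)dt$. If $|g|\le1$, then by the Kunita--Watanabe decomposition the weak solutions correspond exactly to the admissible pairs with $X_0=x$ and $Y_T=g(X)$. Admissibility is preserved by time shifts and by Brownian scaling of $X$, so we may choose the time interval freely.

All our functionals depend only on the increments of the path. For a smooth cylindrical $g$ of this kind, the decoupling field $u$ at the initial time is a number, which we call the \emph{value} of $g$. For such $g$ and any admissible pair,
\begin{equation}\label{C}
Y_T\le g(X)\quad\Longrightarrow\quad Y_t\le u(t,X)\ \text{ for all }t,
\end{equation}
and the same holds with $\ge$. Indeed, $W:=Y-u(\cdot,X)$ has drift $-\frac12[\si^2(Y)-\si^2(u)]\pa^2u=\alpha W$ with $\alpha$ bounded, so $e^{-\int\alpha\,dt}W$ is a martingale. For $t\ge s$, the same argument works on an event in $\cF_s$, and with $g$ depending on an $\cF_s$-measurable parameter.

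\subsection{The basic block}

For $\om\in C([0,1])$ define
\[
\vartheta_n(\om):=\sum_{i=1}^n\big(|\om_{i/n}-\om_{(i-1)/n}|^2\wedge1\big)-3 .
\]
This functional is $4n$-Lipschitz, and every admissible pair satisfies
\begin{equation}\label{theta}
\E\Big|\vartheta_n(X)-\int_0^1Y_t\,dt\Big|\le Cn^{-1/2}.
\end{equation}
Indeed, the sum of the squared increments differs from $\la X\ra_1$ by $n$ martingale differences of variance $O(n^{-2})$. The truncation costs at most the sum of the fourth powers, whose mean is $O(n^{-1})$.

The next lemma gives a terminal condition which depends very weakly on a parameter $y$, although its value is exactly $y$.

\begin{lem}\label{block}
There are absolute constants $p,p_0>0$ with the following property. For $\frac12\le h\le1$ and $0<\e\le\frac14$ there is a map
\[
\Phi:[-h+\e,h-\e]\times C([0,2])\to[-h,h],
\]
nondecreasing in $y$, and of class $C_b^\infty$ in $y$ and finitely many increments of $\om$, such that:

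(i) $|\Phi(y,\om)-\Phi(y',\om')|\le\e|y-y'|+\e^{-p}\sup_t|\om_t-\om'_t|$;

(ii) the value of $\Phi(y,\cdot)$ is $y$;

(iii) every admissible pair with $Y_2=\Phi(y,X)$ satisfies $\PP(|Y_1|\ge h-\e\,|\,\cF_0)\ge p_0$.
\end{lem}

\begin{proof}
{\it Step 1.} Let $0<\delta\le\e/2$, and let $\Pi$ be the projection onto $[-h,h]$. Let $G(c,\om)$ be a mollification of $\Pi(c+\vartheta_n(\om))$, in $c$ and in the increments, with error at most $1/n$. Let $U(c)$ be the value of $G(c,\cdot)$ on $[0,1]$. Then $U$ is smooth, and it is nondecreasing by \eqref{C}. We claim that, for $n=\lceil C\delta^{-4}\rceil$,
\begin{equation}\label{shock}
U(\delta)\ge h-\delta,\qquad U(-\delta)\le-h+\delta .
\end{equation}

Let $(X,Y)$ be the solution with terminal condition $G(\delta,X)$. For $0<t\le1$ put
\[
a_t:=\frac1t\Big(\delta+\int_0^tY_s\,ds\Big),\qquad \psi(t):=\E|Y_t-\Pi(a_t)| .
\]
Since $\dot a=(Y-a)/t$, we have $|\frac{d}{dt}\Pi(a_t)|\le|Y_t-\Pi(a_t)|/t$ a.e. The martingale property of $Y$ and \eqref{theta} give
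\[
\psi(t)\le Cn^{-1/2}+\int_t^1\frac{\psi(s)}{s}\,ds,\qquad\text{hence}\qquad\psi(t)\le\frac{Cn^{-1/2}}{t}.
\]
At $t=\delta/2$ we have $a_t\ge1$, so $\Pi(a_t)=h$. Thus $U(\delta)=\E Y_{\delta/2}\ge h-Cn^{-1/2}/\delta$. The other inequality in \eqref{shock} is proved in the same way.

\smallskip
{\it Step 2.} Fix a smooth nondecreasing $\chi$ with $\chi(x)=\pm1$ for $\pm x\ge1$. Let $v$ be the classical solution of
\[
\pa_tv+\tfrac12\si^2(v)\pa^2_{xx}v=0\ \text{ on }[0,1]\times\R,\qquad v(1,x)=U(\delta\chi(x)).
\]
Its probabilistic representation shows that $v(0,\pm\infty)=U(\pm\delta)$. The derivative $v':=\pa_xv$ solves
\[
\pa_tv'+\tfrac12\pa_x\big(\si^2(v)\pa_xv'\big)=0 .
\]
Its terminal value is nonnegative and supported in $[-1,1]$, with mass in $[\frac34,2]$ by \eqref{shock}. By Aronson \cite{Aro}, the fundamental solution of a uniformly parabolic equation in divergence form has Gaussian upper and lower bounds depending only on the ellipticity constants. Hence
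\[
C^{-1}e^{-Cx^2}\le\pa_xv(0,x)\le Ce^{-x^2/C}.
\]
Let $\iota$ be the inverse function of $v(0,\cdot)$. By the upper bound and \eqref{shock}, $\iota(y)^2\le C\log(1/\e)$ for $|y|\le h-\e$. By the lower bound, $0<\iota'(y)\le\e^{-C}$ for these $y$. These constants do not depend on $\delta$.

\smallskip
{\it Step 3.} Define
\[
\Phi(y,\om):=G\big(\delta\chi(\iota(y)+\om_1-\om_0),\ \om_{1+\cdot}\big).
\]
Its decoupling field at time $1$ is $U(\delta\chi(\iota(y)+\om_1-\om_0))$, so its value is $v(0,\iota(y))=y$. Its Lipschitz constants in $y$ and in $\om$ are at most $C\delta\e^{-C}$ and $C+4n$. Taking for $\delta$ a large fixed power of $\e$ gives (i).

Finally, let $\xi:=\iota(y)+X_1-X_0$. Then $\E[\xi^2|\cF_0]\ge2+\iota(y)^2$ and $\E[\xi^4|\cF_0]\le C(2+\iota(y)^2)^2$. The Paley--Zygmund inequality gives $\PP(|\xi|\ge1|\cF_0)\ge p_0$. Since $Y_1=U(\delta\chi(\xi))$ by \eqref{C}, assertion (iii) follows from \eqref{shock}.
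\end{proof}

\subsection{Failure of uniqueness}

For $k\ge1$ put
\[
h_k:=\tfrac12+2^{-k},\qquad\e_k:=2^{-k-1}=h_k-h_{k+1},\qquad\pi_k:=\e_1\cdots\e_k,\qquad\pi_0:=1 .
\]
Let $\Phi_k$ be the block with parameters $(h_k,\e_k)$, moved to the interval $I_k:=[2^{-k},2^{1-k}]$ by Brownian scaling. For fixed $\om$ it maps $[-h_{k+1},h_{k+1}]$ into $[-h_k,h_k]$. Composing in the variable $y$, define on $C([0,1])$
\[
g_k(y,\cdot):=\Phi_1\circ\dots\circ\Phi_k(y),\quad|y|\le h_{k+1},\qquad\qquad g_k^\pm:=g_k(\pm h_{k+1},\cdot).
\]
Then $g_k$ is nondecreasing and $\pi_k$-Lipschitz in $y$. Its Lipschitz constant in $\om$ is at most
\[
\sum_{j\ge1}\pi_{j-1}\,\e_j^{-p}\,2^{(j+1)/2},
\]
which is finite because $\pi_j\le2^{-j^2/2}$. The sequence $g_k^+$ decreases, $g_k^-$ increases, and $0\le g_k^+-g_k^-\le2\pi_k$. So $g_k(y,\cdot)$ converges uniformly to a bounded Lipschitz functional $g_\infty$ which \emph{does not depend on $y$}.

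On the other hand, by Lemma \ref{block} (ii) and induction on $j$, the decoupling field of $g_k(y,\cdot)$ at time $2^{-j}$, $j<k$, equals $\Phi_{j+1}\circ\dots\circ\Phi_k(y)$. On $[0,2^{-k}]$ it equals $y$. In particular, the value of $g_k(y,\cdot)$ is $y$.

\begin{proof}[Proof of Theorem \ref{counter} (i)]
Let $(X^k,Y^k,Z^k)$ be the solution with terminal condition $g_k(\frac12,\cdot)$. Then $Y^k_0=\frac12$, and $Y^k_{2^{-j}}\le h_{j+1}$ for all $j$. Hence
\[
\E\big|Y^k_{2^{-j}}-\tfrac12\big|=2\,\E\big(Y^k_{2^{-j}}-\tfrac12\big)^+\le2^{-j}.
\]
By Doob's inequality, $\sup_{t\le2^{-j}}|Y^k_t-\frac12|\to0$ in probability as $j\to\infty$, uniformly in $k$. On $[2^{-j},1]$ only the first $j$ blocks are involved, with parameters in compact intervals, so $Z^k$ is bounded there uniformly in $k$.

Therefore $(X^k,Y^k)$ is tight in $C([0,1];\R^2)$. Any weak limit is an admissible pair with $Y_0=\frac12$ and $Y_1=g_\infty(X)$. The same argument applied to $g_k(-\frac12,\cdot)$ gives an admissible pair with $Y_0=-\frac12$ and $Y_1=g_\infty(X)$.
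\end{proof}

\subsection{Failure of existence}

\begin{proof}[Proof of Theorem \ref{counter} (ii)]
We work on the time interval $[-1,1]$.

\smallskip
{\it Step 1. The terminal condition.} For $c\in\R$ define a functional $g^c$ on $C([0,1])$ as follows. Put $g^0:=g_\infty$ and $g^{\pm\pi_k}:=g_k^\pm$ for $k\ge1$. Interpolate linearly in $c$, and extend by constants for $|c|\ge\pi_1$. Then $g^c$ is nondecreasing in $c$. It is Lipschitz in $(c,\om)$, because
\[
|g_k^\pm-g_{k+1}^\pm|\le2\pi_k\le4(\pi_k-\pi_{k+1}).
\]
For $c\ne0$ it is smooth cylindrical. By \eqref{C}, its value $\mathcal V(c)$ is nondecreasing in $c$, and $\pm\mathcal V(c)\ge\frac12$ for $\pm c>0$.

Let $s_k:=-2^{-k}$ for $k\ge0$, and fix a large integer $n$. Let $\vartheta^k$ be the functional $\vartheta_{4^kn}$, moved to $[s_{k-1},s_k]$ by Brownian scaling. Put
\[
c(\om):=-\sum_{k\ge1}8^{-k}\vartheta^k(\om),\qquad g(\om):=g^{c(\om)}\big(\om|_{[0,1]}\big).
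\]
The supremum and the Lipschitz constant of $\vartheta^k$ are $O(n\,4^k2^{k/2})$, and $4\sqrt2<8$. So $c$ and $g$ are bounded and Lipschitz.

Suppose that $(X,Y)$ is admissible on $[-1,1]$ with $Y_1=g(X)$. Write $c:=c(X)$, which is $\cF_0$-measurable.

\smallskip
{\it Step 2. The interval $[0,1]$ forces $|Y_0|\ge\frac12$.} On $\{c\ne0\}$, \eqref{C} gives $Y_0=\mathcal V(c)$. On $\{c=0\}$, comparison with $g_k^\pm$ gives $|Y_0|\le\frac12$.

To see that equality holds there, note that $g_\infty=g_k(y_k,\cdot)$, where $y_k:=\lim_j\Phi_{k+1}\circ\dots\circ\Phi_j(0)$ depends only on the path up to time $2^{-k}$. By \eqref{C}, on $\{c=0\}$ we have $Y_{2^{1-k}}=\Phi_k(y_k,X)$. By Lemma \ref{block} (iii), $|Y|\ge\frac12$ at the midpoint of $I_k$ with conditional probability at least $p_0$ given $\cF_{2^{-k}}$. So the probability that $c=0$ and this fails for $j$ prescribed consecutive indices is at most $(1-p_0)^j$. Hence, almost surely on $\{c=0\}$, it holds for infinitely many $k$, and $|Y_0|=\frac12$ by continuity.

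In all cases $|Y_0|\ge\frac12$ and $cY_0\ge0$. Moreover, $(c,Y_0)$ takes values in a fixed nondecreasing graph, namely the graph of $\mathcal V$ together with $\{0\}\times[-\frac12,\frac12]$. So every conditional covariance of $c$ and $Y_0$ is nonnegative. Thus
\begin{equation}\label{cov}
\E[cY_0]\ge0,\qquad\E\big[c\,(Y_0-Y_{s_k})\big]\ge0\quad\text{for all }k\ge0 .
\end{equation}

\smallskip
{\it Step 3. The interval $[-1,0]$ forces $Y_0$ to be small.} By \eqref{theta}, $\vartheta^j(X)$ is within $Cn^{-1/2}2^{-j}$ in $L^1$ of the average of $Y$ over $[s_{j-1},s_j]$. For $s_k\le t\le0$ we have $\E[Y_t(Y_0-Y_{s_k})]=\E(Y_t-Y_{s_k})^2$, which is nonnegative and nondecreasing in $t$.

Expand $c$ in the second inequality of \eqref{cov}. The terms with $j\le k$ have zero mean. Keeping the main term for $j=k+2$ and the errors for all $j>k$, we get
\[
8^{-k-2}\,\E(Y_{s_{k+1}}-Y_{s_k})^2\le Cn^{-1/2}\sum_{j>k}16^{-j}.
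\]
So $\E(Y_{s_{k+1}}-Y_{s_k})^2\le Cn^{-1/2}2^{-k}$. In the same way, the first inequality of \eqref{cov} gives $\E Y_{-1}^2\le Cn^{-1/2}$. Since $Y$ is a bounded martingale which is continuous at $0$,
\[
\tfrac14\le\E Y_0^2=\E Y_{-1}^2+\sum_{k\ge0}\E(Y_{s_{k+1}}-Y_{s_k})^2\le Cn^{-1/2}.
\]
This is impossible if $n$ is large enough.
\end{proof}

\begin{rem}
(i) The smooth terminal conditions $g_k^\pm$ are uniformly Lipschitz and $g_k^+-g_k^-\to0$ uniformly, yet their values differ by more than $1$. One can also let the parameter depend on an earlier part of the path. The functionals $g_k(\frac12\chi((\om_0-\om_{-1})/\pi_k),\om)$ on $C([-1,1])$ are uniformly Lipschitz, while their decoupling fields at time $0$ are $\frac12\chi((\om_0-\om_{-1})/\pi_k)$. So Assumption \ref{A} alone gives no modulus of continuity for solutions of \eqref{PPDE}.

(ii) The nonexistence proof uses the continuity of $N$, which is part of Definition \ref{def}. We make no claim about solutions in which $N$ may jump. We also leave open whether the solution in Theorem \ref{main} (b) is strong.
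\end{rem}

\section{Appendix}

We use the following result \cite[Theorem 4.2]{WZ}, which is derived from Ladyzenskaja, Solonnikov \& Uralceva \cite{LSU}. Suppose that Markovian data satisfy Assumption \ref{A} and \eqref{structure}, and are smooth with bounded derivatives. Then the PDE has a solution $u\in C_b^{1,2}$. The suprema of $u$ and $\pa_xu$, and a H\"older norm of $\pa_xu$ on $[0,T-\delta]\times\R^d$, are bounded in terms of $d,T,\delta$ and the constants in these two conditions. The supremum of $\pa^2_{xx}u$ is bounded in terms of the same constants and $\|\pa^2_{xx}g\|_\infty$. By linearization and the maximum principle, the solution is unique in $C_b^{1,2}$.

\subsection{Proof of Lemma \ref{classical}}

We proceed backward in $i$. Condition \eqref{structure} holds because $\pa_z\si$ vanishes for large $|z|$. So for each value of the parameters the quoted result gives $u^i$, with bounds on $u^i$ and its first two derivatives in $x_i$ that are uniform in the parameters. The coefficients, evaluated along $u^i$, are then uniformly H\"older continuous. Repeated use of the Schauder estimates bounds all derivatives in $(t,x_i)$. The difference quotients of $u^i$ in the parameters solve linear uniformly parabolic equations whose coefficients and data are bounded in $C_b^\infty$. The Schauder estimates, applied to these quotients and then to those of higher order, give $u^i\in C_b^\infty$ in all variables. \qed

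\subsection{Estimates in the Markovian case}

\begin{lem}\label{IL}
In case (a) of Theorem \ref{main} we have, uniformly in $n$, $|\pa_xu_n|\le C$ on $[0,T]\times\R^d$ and $|\pa^2_{xx}u_n|\le C_\delta$ on $[0,T-\delta]\times\R^d$.
\end{lem}

\begin{proof}
We write $u$ for $u_n$.

\smallskip
{\it Step 1.} The first part of the proof of Proposition \ref{lip} gives $|\pa_xu|\le C$ on $[T-\delta_0,T]$. Also, $u$ is a bounded solution of a linear uniformly parabolic equation in nondivergence form, whose drift and free term are bounded by $C$. By Krylov \& Safonov \cite{KrS}, such solutions satisfy an interior H\"older estimate which does not depend on the regularity of the coefficients. So there is $\gamma\in(0,1)$, independent of $n$, such that
\begin{equation}\label{holder}
|u(t,x)-u(t,x')|\le C|x-x'|^\gamma,\qquad0\le t\le T .
\end{equation}

\smallskip
{\it Step 2.} We apply the method of Ishii \& Lions \cite{IsL}; see also Porretta \& Priola \cite{PoP}. Let $\phi(r):=r-r^{1+\gamma}$, and let $r_0\le1$ be so small that $\phi'\ge\frac12$ on $[0,r_0]$. Choose $M\ge2L$ with $M\phi(r_0)>2\sup_n\|u_n\|_\infty$. It suffices to show that
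\[
u(t,x)-u(t,x')\le M\phi(|x-x'|)\qquad\text{for }|x-x'|\le r_0 .
\]
If this fails, then for all small $\eta>0$ the function
\[
u(t,x)-u(t,x')-M\phi(|x-x'|)-\eta\sqrt{1+|x|^2}
\]
has a positive maximum on $\{|x-x'|\le r_0\}$. At the maximum point $t<T$ and $0<r:=|x-x'|<r_0$.

Put $\nu:=(x-x')/r$ and $z:=\pa_xu(t,x')$. Then $|\pa_xu(t,x)-z|\le\eta$ and $\pa_tu(t,x)\le\pa_tu(t,x')$. With $\Gamma:=\pa^2_{xx}u(t,x)$ and $\Gamma':=\pa^2_{xx}u(t,x')$, the second order condition gives, for all $a,a'\in\R^d$,
\begin{equation}\label{second}
a^\top\Gamma a-a'^\top\Gamma'a'\le M\phi''(r)\,|\nu\cdot(a-a')|^2+\frac Mr|a-a'|^2+\eta|a|^2 .
\end{equation}

Write
\[
\si_n^2(t,x,u(t,x),z)=\tfrac12c_0^2I_d+\Sigma^2,\qquad\si_n^2(t,x',u(t,x'),z)=\tfrac12c_0^2I_d+\Sigma'^2,
\]
with $\Sigma,\Sigma'$ positive definite. The same $z$ appears in both, so \eqref{holder} gives $|\Sigma-\Sigma'|\le Cr^\gamma$. Sum \eqref{second} over the pairs of corresponding columns of $I_d$ and $I_d-2\nu\nu^\top$, and then over those of $\Sigma$ and $\Sigma'$. Since $\phi''<0$, we get
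\[
\mathrm{tr}(\Gamma-\Gamma')\le4M\phi''(r)+\text{(tangential part)}+C\eta,\qquad\Sigma^2:\Gamma-\Sigma'^2:\Gamma'\le CMr^{2\gamma-1}+C\eta .
\]
The tangential part vanishes. Indeed, the Hessian of $\phi(|\cdot|)$ is $\phi''\nu\nu^\top+\frac{\phi'}{r}(I_d-\nu\nu^\top)$, so \eqref{second} also holds with $|a-a'|$ in the middle term replaced by the length of the component of $a-a'$ orthogonal to $\nu$. For reflected columns this component is zero.

Now subtract the PDEs at $(t,x)$ and $(t,x')$. Since $\pa^2_{xx}u$ is bounded for fixed $n$, replacing $\pa_xu(t,x)$ by $z$ costs at most $C_n\eta$. We obtain
\[
0\le Mr^{\gamma-1}\big(-c_0^2\gamma+Cr^\gamma\big)+C+C_n\eta .
\]
If $r_0$ is small enough, independently of $n$ and of $M\ge1$, the right side is at most $-1+C_n\eta$. This is a contradiction for small $\eta$. Hence $|\pa_xu|\le M$.

\smallskip
{\it Step 3.} Compose $\si_n$ with a fixed smooth compactly supported map of $z$ which is the identity for $|z|\le M$. This does not change $u_n$, and \eqref{structure} now holds uniformly in $n$. By the result quoted above, $\pa_xu_n$ is H\"older continuous on $[0,T-\delta/2]\times\R^d$, uniformly in $n$. Thus $u_n$ solves a linear equation whose coefficients and free term are bounded and uniformly H\"older continuous in $x$. The interior Schauder estimate of Brandt \cite{Bra}, whose constant does not depend on any regularity in $t$, gives $|\pa^2_{xx}u_n|\le C_\delta$ on $[0,T-\delta]\times\R^d$.
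\end{proof}

\begin{thebibliography}{99}
\bibitem{Aro} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, {\it Bull. Amer. Math. Soc.} 73 (1967), 890--896.
\bibitem{AY} J. Az\'ema and M. Yor, Une solution simple au probl\`eme de Skorokhod, {\it S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer, 1979, 90--115.
\bibitem{BLT} B. Bouchard, G. Loeper and X. Tan, Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability, arXiv:2107.01956.
\bibitem{Bra} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, {\it Israel J. Math.} 7 (1969), 254--262.
\bibitem{CD} R. Carmona and F. Delarue, Singular FBSDEs and scalar conservation laws driven by diffusion processes, arXiv:1210.5776.
\bibitem{Del} F. Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, {\it Stochastic Process. Appl.} 99 (2002), 209--286.
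\bibitem{DG} F. Delarue and G. Guatteri, Weak existence and uniqueness for forward-backward SDEs, {\it Stochastic Process. Appl.} 116 (2006), 1712--1742.
\bibitem{HRT} K. Hu, Z. Ren and N. Touzi, On path-dependent multidimensional forward-backward SDEs, arXiv:2201.05016.
\bibitem{IsL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\it J. Differential Equations} 83 (1990), 26--78.
\bibitem{JS} J. Jacod and A. N. Shiryaev, {\it Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JY} J. Jacod and M. Yor, \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales, {\it Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.
\bibitem{Kaz} N. Kazamaki, {\it Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
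\bibitem{KrS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, {\it Math. USSR Izv.} 16 (1981), 151--164.
\bibitem{KS} A. Kulik and M. Scheutzow, Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach, arXiv:1808.06050.
\bibitem{LSU} O. A. Ladyzenskaja, V. A. Solonnikov and N. N. Uralceva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{MPY} J. Ma, P. Protter and J. Yong, Solving forward-backward stochastic differential equations explicitly: a four step scheme, {\it Probab. Theory Related Fields} 98 (1994), 339--359.
\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang, On well-posedness of forward-backward SDEs: a unified approach, {\it Ann. Appl. Probab.} 25 (2015), 2168--2214.
\bibitem{MZ} J. Ma and J. Zhang, On weak solutions of forward-backward SDEs, {\it Probab. Theory Related Fields} 151 (2011), 475--507.
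\bibitem{MZZ} J. Ma, J. Zhang and Z. Zheng, Weak solutions for forward-backward SDEs: a martingale problem approach, {\it Ann. Probab.} 36 (2008), 2092--2125.
\bibitem{MeZ} P.-A. Meyer and W. A. Zheng, Tightness criteria for laws of semimartingales, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 20 (1984), 353--372.
\bibitem{PoP} A. Porretta and E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, arXiv:1111.1748.
\bibitem{WZ} H. Wang and J. Zhang, Forward backward SDEs in weak formulation, arXiv:1712.08982.
\end{thebibliography}

\end{document}
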